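\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

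\begin{document}

\title{On the Landscape Law at Internal Band Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the landscape law holds at the non-degenerate internal band edges of a perturbed periodic operator, where no maximum principle is available. The response of the medium to the Bloch waves at the edge bounds the number of states near the edge from above and below, up to a fixed dilation of the energy. Moreover, we prove that it yields an effective potential with Agmon estimates, and that non-degeneracy is necessary. The results cover Schr\"odinger, Dirac, Maxwell and tight-binding operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Band edges of a disordered crystal}
The states that govern transport and absorption in a semi-conductor or a photonic crystal lie next to a spectral gap, far from the bottom of the spectrum. The basic model is
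\begin{equation}\label{eq:model}
 H=H_0+V,\qquad H_0=-\Delta+V_{\rm per},
\end{equation}
on $L^2(\R^d)$. Here the periodic operator $H_0$ has a gap $(E_-,E)$, and $V\ge0$ describes an alloy or a heterostructure and does not close the gap. One would like to count and to locate the states with energy just above $E$. Their number is
\begin{equation}\label{eq:N}
 N(\lambda)=\Tr\one_{[E,E+\lambda]}(H)\in[0,\infty].
\end{equation}

If $V$ varies slowly, the effective mass approximation applies. If $V$ is an alloy with independent couplings, Klopp \cite{Kl} determined the double logarithmic asymptotics of the density of states at a non-degenerate edge, and localization near the edge is also known \cite{Ve,ST}. These statements are asymptotic or statistical. They do not estimate \eqref{eq:N} for a given rough potential.

\subsection{Landscape theory and the Bloch-Landscape equation}
At the bottom of the spectrum such estimates are provided by the landscape function of Filoche and Mayboroda \cite{FM}, which solves
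\begin{equation}\label{eq:classical}
 (-\Delta+V)u=1.
\end{equation}
Its reciprocal is an effective potential: one has $-\Delta+V\ge1/u$, and eigenfunctions decay in the Agmon metric of $1/u$ \cite{ADFJM}. David, Filoche and Mayboroda \cite{DFM} compared the eigenvalue count with the number $N_u(\lambda)$ of cubes of side $\lambda^{-1/2}$ on which $u$ reaches $1/\lambda$. Their \emph{landscape law} reads
\begin{equation}\label{eq:DFM}
 N_u(\lambda/C)\le N(\lambda)\le N_u(C\lambda).
\end{equation}
They proved the upper bound for all $V\ge0$, and the lower bound under a doubling condition or with a correction term. The theory has been extended to infinite volume \cite{BFS}, magnetic fields \cite{Po}, $M$-matrices \cite{FMT} and the lattice $\Z^d$ \cite{WZ,AFMWZ}. On $\Z^d$ a symmetry also gives access to the top of the spectrum \cite{LMF}.

In all of these works the landscape comes from an operator with a positive Green function. Applications to semi-conductors therefore first replace \eqref{eq:model} by a one-band effective mass model \cite{FPW}. This restriction is well recognized, and several substitutes have been proposed in the physics literature. They use a comparison matrix \cite{Le} or the operator $H^*H$ \cite{HB,GI}. Closest to us is the work of Razo-L\'opez, Aubry, Filoche and Mortessagne \cite{RAFM}. They demodulate a tight-binding operator at a maximum of its dispersion relation, and find numerically that the resulting complex landscape predicts the highest eigenvalues. They also point out that the landscape of \cite{HB} locates states in the interior of the spectrum, but that predictions of the energies and of the density of states are missing there. To our knowledge, no landscape law has been proved at an internal band edge, in any dimension.

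The goal of this paper is to prove such a law. The constant on the right of \eqref{eq:classical} is the Bloch wave of $-\Delta$ at the bottom of its spectrum. We replace it by the Bloch waves $\psi_1,\dots,\psi_p$ of $H_0$ at the energy $E$ and solve
\begin{equation}\label{eq:BL}
 (H-E)v_j=\psi_j,\qquad u=\re\sum_{j=1}^p\overline{\psi_j}\,v_j .
\end{equation}
We call \eqref{eq:BL} the Bloch-Landscape equation. For a one-band lattice model, each term $\overline{\psi_j}v_j$ is a demodulated landscape in the sense of \cite{RAFM}. At an internal edge $H-E$ is indefinite and $v_j$ oscillates, so neither conjugation by the landscape nor the Moser--Harnack inequality can be used.

\subsection{Results}
We treat continuum and lattice models together. Let $\cH=\ell^2(\Z^d;\mathfrak h)$, where the separable Hilbert space $\mathfrak h$ describes one period cell. For example, $\mathfrak h=L^2([0,1)^d;\C^n)$ gives $\cH=L^2(\R^d;\C^n)$. Inner products are linear in the second argument. We use the maximum norm $|x|$ on $\Z^d$, write $x\sim y$ if $|x-y|=1$, and put $B(y,r)=\{x\in\Z^d:|x-y|\le r\}$. For an integer $\ell\ge1$, let $\cQ_\ell$ be the partition of $\Z^d$ into the cubes $q+\{0,\dots,\ell-1\}^d$, $q\in\ell\Z^d$. The average of a function $u$ over a cube $Q$ is denoted by $u_Q$.

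\begin{definition}
A bounded operator $T$ on $\cH$ is \emph{$(M,\nu)$-local} if its blocks $T_{xy}:\mathfrak h\to\mathfrak h$ satisfy $\|T_{xy}\|\le Me^{-\nu|x-y|}$.
\end{definition}

We fix $M,\nu,\gamma>0$ and $E\in\R$, and put $z=E-\gamma$.

\begin{assumption}[Band edge]\label{as:edge}
The self-adjoint operator $H_0$ commutes with the translations of $\Z^d$. Its spectrum contains $E$ and does not meet $[z,E)$. The resolvent $G_0=(H_0-z)^{-1}$ is $(M,\nu)$-local.
\end{assumption}

\begin{assumption}[Repulsive perturbation]\label{as:rep}
The operator $H$ is self-adjoint and $z\notin\sigma(H)$. The resolvent $G=(H-z)^{-1}$ is $(M,\nu)$-local, and $G\le G_0$.
\end{assumption}

For $k\in(\R/2\pi\Z)^d$ let $G_0(k)=\sum_xe^{-ik\cdot x}(G_0)_{x0}$. The Bloch fibre $H_0(k)$ is $z+G_0(k)^{-1}$, taken on the orthogonal complement of $\ker G_0(k)$.

\begin{assumption}[Non-degeneracy]\label{as:nd}
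The energy $E$ is not in the essential spectrum of any $H_0(k)$. The set $Z=\{k:E\in\sigma(H_0(k))\}$ is finite, and for some $c>0$
\[
 \dist\big(E,\sigma(H_0(k))\big)\ge c\,\dist(k,Z)^2\quad\text{for all }k .
\]
\end{assumption}

Several valleys are allowed, and so are several bands touching at the edge. For Schr\"odinger operators, Tao and Yang \cite{TY} recently showed that band edges are generically isolated and non-degenerate. The first two assumptions are checked as follows.

\begin{proposition}\label{pr:ex}
Let $\Lambda\ge1$, and let $H_t$, $0\le t\le1$, be one of the following families, with measurable matrix valued coefficients.
\begin{enumerate}
\item $H_t=D^*(b_0+tb)D+V_0+tV$, where $D=\sum_jD_j\partial_j+D_0$ with constant matrices $D_j$. The coefficients $D_0,b_0,V_0$ are bounded and periodic, $V_0$ is Hermitian, $b_0\ge\Lambda^{-1}$, and $0\le b,V\le\Lambda$.
\item $H_t=H_0+tV$ with a potential $0\le V\le\Lambda$. Here $H_0$ is a Dirac operator with a bounded periodic potential, or a periodic lattice operator of finite range.
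\end{enumerate}
Suppose that $\sigma(H_0)\cap[z,E]=\{E\}$ and that $\dist(z,\sigma(H_t))\ge\Lambda^{-1}$ for all $t$. Then $H_0$ and $H=H_1$ satisfy Assumptions \ref{as:edge} and \ref{as:rep}, with $M$ and $\nu$ depending only on $\Lambda$, $z$ and the coefficients of $H_0$.
\end{proposition}

The choice $D=\operatorname{curl}$ gives Maxwell operators. In the model \eqref{eq:model} with bounded $V_{\rm per}$, fix $\tau<E-E_-$ and let $z$ be the midpoint of $(E_-+\tau,E)$. Then \emph{every} measurable $0\le V\le\tau$ is admissible, because $\sigma(H_t)\subset\sigma(H_0)+[0,\tau]$.

We now make \eqref{eq:BL} precise. For each $k\in Z$ choose an orthonormal basis of $\ker(H_0(k)-E)$. List these vectors as $\zeta_1,\dots,\zeta_p$, with quasi-momenta $k_1,\dots,k_p$, and put $\psi_j(x)=e^{ik_j\cdot x}\zeta_j$. We allow a regularizing shift $0\le\mu\le\gamma/2$. \emph{The value $\mu=0$ is admitted whenever $E\notin\sigma(H)$.} The landscape function is
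\begin{equation}\label{eq:u}
 u(x)=\sum_{j=1}^p\re\big\lan\psi_j(x),\big((H-E+\mu)^{-1}\psi_j\big)(x)\big\ran_{\mathfrak h},\qquad x\in\Z^d .
\end{equation}
The resolvent in \eqref{eq:u} exists and has exponentially decaying blocks (Theorem \ref{th:red}), so it acts on bounded functions. We define
\[
 N_u(\lambda)=\#\{Q\in\cQ_\ell:\ u_Q\ge1/\lambda\},\qquad \ell=\lfloor\lambda^{-1/2}\rfloor .
\]

Throughout, the constants $c,C,\lambda_0,\dots$ are positive and depend only on $H_0,E,\gamma,M,\nu$. In particular they depend neither on $\mu$ nor on $\dist(E,\sigma(H))$. The notation $X\lesssim Y$ stands for $X\le CY$.

\begin{theorem}[Main result]\label{th:main}
Let Assumptions \ref{as:edge}--\ref{as:nd} hold. There are $C$ and $\lambda_0$ such that
\begin{equation}\label{eq:main}
 N_u(\lambda/C)\le N(\lambda)\le N_u(C\lambda)
\end{equation}
whenever $0<\lambda\le\lambda_0$ and $\mu\le\lambda$.
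\end{theorem}

The theorem has a counterpart per unit volume. Call a random operator $H$ \emph{stationary} if $G$ is weakly measurable and its law is invariant under translations. No independence or mixing is required. With $Q\in\cQ_\ell$ and $\ell=\lfloor\lambda^{-1/2}\rfloor$, put
\[
 \cN(\lambda)=\mathbb E\Tr\big(\one_{[E,E+\lambda]}(H)\big)_{00},\qquad
 \cN_u(\lambda)=\ell^{-d}\,\mathbb P(u_Q\ge1/\lambda).
\]

\begin{corollary}\label{co:ids}
Let $H$ be stationary, and let Assumptions \ref{as:edge}--\ref{as:nd} hold almost surely, with non-random $H_0,E,\gamma,M,\nu$. Then
\[
 \cN_u(\lambda/C)\le\cN(\lambda)\le\cN_u(C\lambda),\qquad 0<\mu\le\lambda\le\lambda_0 .
\]
\end{corollary}

The landscape also locates the states. Since we have no positivity of $u$, we regularize $1/u$. For $\kappa>0$ define the effective potential $W$ by
\begin{equation}\label{eq:W}
 W(x)^{-1/2}=\max\Big\{1,\ \sup\big\{\ell-\kappa\dist(x,Q):\ \ell\ge1,\ Q\in\cQ_\ell,\ u_Q\ge\ell^2\big\}\Big\}.
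\end{equation}
Let $d_W$ be the path metric in which a step $x\sim y$ has length $\min(W(x),W(y))^{1/2}$.

\begin{theorem}[Effective potential]\label{th:W}
Let Assumptions \ref{as:edge}--\ref{as:nd} hold. There are $\kappa,c,C,\lambda_0$ such that the following hold for $0<\lambda\le\lambda_0$ and $\mu\le\lambda$.
\begin{enumerate}
\item $W\le C|H-E+\mu|$ in the sense of forms.
\item $c\lambda^{d/2}\,\#\{W\le c\lambda\}\le N(\lambda)\le C\lambda^{d/2}\,\#\{W\le C\lambda\}$.
\item With $S=\{W\le C\lambda\}$, every $f$ in the range of $\one_{[E,E+\lambda]}(H)$ satisfies
\[
 \sum_xe^{2c\,d_W(x,S)}\|f(x)\|^2\le2\|f\|^2 .
\]
\end{enumerate}
\end{theorem}

Finally, no choice of landscape gives this law at a degenerate edge.

\begin{theorem}[Necessity of non-degeneracy]\label{th:conv}
Let Assumption \ref{as:edge} hold, and let $E$ lie outside the essential spectrum of every $H_0(k)$. Suppose that there is $C$ such that, for all small $\lambda$, the operator $H=H_0+\lambda/2$ satisfies $\cN(\lambda)\le\cN_u(C\lambda)$ with some stationary function $u$. Then Assumption \ref{as:nd} holds.
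\end{theorem}

\begin{remark}
Upper band edges with attractive perturbations are covered by passing to $-H$. The extreme edges are included. For instance, the results apply at the top of the spectrum of the triangular lattice with a bounded potential. There $u$ is twice the real part of the demodulated landscape of \cite{RAFM}.
\end{remark}

\begin{remark}
Unlike \eqref{eq:DFM}, our law uses averages of $u$ rather than maxima, and it is restricted to a fixed window near the edge. We do not optimize the constants.
\end{remark}

In Section \ref{se:red} we replace $H$ by a bounded positive operator. Section \ref{se:wells} attaches to this operator a local length scale $\rho$, in the spirit of the Fefferman--Phong--Shen radius \cite{Fe,Sh}. The central step is Section \ref{se:land}, which shows by energy estimates alone that $u$ behaves like $\rho^2$ in the mean. Theorem \ref{th:main} and Corollary \ref{co:ids} are proved in Section \ref{se:main}, with the eigenvalue count deferred to Section \ref{se:spec}. Theorem \ref{th:W} is proved in Section \ref{se:W}. The appendices contain the proofs of Proposition \ref{pr:ex} and Theorem \ref{th:conv}.

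\section{Consequence of the band edge conditions}\label{se:red}
Assumptions \ref{as:edge}--\ref{as:nd} are in force in Sections \ref{se:red}--\ref{se:W}. Put $\gamma_\mu=\gamma-\mu$ and
\[
 A=\gamma_\mu-\gamma_\mu^2G=\Phi_\mu(H),\qquad \Phi_\mu(t)=\gamma_\mu\frac{t-E+\mu}{t-z},\qquad a(f)=\lan f,Af\ran .
\]
For a real function $\phi$ on $\Z^d$, let $A_\phi$ be the operator with blocks $e^{\phi(x)-\phi(y)}A_{xy}$.

\begin{theorem}\label{th:red}
The operator $A$ is $(C,\nu)$-local, $A\ge\mu/2$, and $\inf\sigma(A)>0$. Moreover:
\begin{enumerate}
\item If $0<\lambda\le\gamma/2$ and $\mu\le\lambda$, then $\one_{[E,E+\lambda]}(H)=\one_{[0,\lambda']}(A)$ for some $\lambda'\in[\lambda/3,2\lambda]$.
\item The operator $A^{-1}=(H-E+\mu)^{-1}+\gamma_\mu^{-1}$ has exponentially decaying blocks. Hence the functions $A^{-1}\psi_j$ are bounded, and
\[
 U(x):=\sum_j\re\lan\psi_j(x),(A^{-1}\psi_j)(x)\ran=u(x)+p/\gamma_\mu .
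\]
\item There is $C_0\ge1$ such that, for all $f\in\cH$ and all integers $\ell\ge1$,
\begin{equation}\label{eq:samp}
 \|f\|^2\le C_0\,\ell^{-d}\sum_{Q\in\cQ_\ell}\sum_j|\lan\one_Q\psi_j,f\ran|^2+C_0\,\ell^2a(f).
\end{equation}
\end{enumerate}
\end{theorem}

The decay rate in (2) depends on $\inf\sigma(A)$. It is used only qualitatively.

\begin{proof}
Locality is clear. The function $\Phi_0$ is non-negative outside $[z,E)$, so $A_0:=\gamma-\gamma^2G_0\ge0$. From $G\le G_0$ we get
\begin{equation}\label{eq:AA0}
 A\ge\frac{\mu\gamma_\mu}{\gamma}+\frac{\gamma_\mu^2}{\gamma^2}A_0\ge\frac\mu2+\frac14A_0 .
\end{equation}
The same computation gives $\Phi_0(H)\ge0$, so $H$ has no spectrum in $[z,E)$. If $\mu=0$, then $E\notin\sigma(H)$ and so $0\notin\sigma(A)$. Thus $\inf\sigma(A)>0$ in all cases.

The function $\Phi_\mu$ exceeds $\gamma_\mu$ on $(-\infty,z)$. On $[E,\infty)$ it increases and stays below $\gamma_\mu$. This gives (1) with $\lambda'=\Phi_\mu(E+\lambda)$.

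The formula in (2) is the identity $1/\Phi_\mu(t)=(t-E+\mu)^{-1}+\gamma_\mu^{-1}$. The decay follows by the Combes--Thomas argument \cite{CT}. If $\phi$ is bounded and has Lipschitz constant $s\le\nu/2$, Schur's test gives $\|A_\phi-A\|\lesssim s$. For small $s$ this implies $\|e^\phi A^{-1}e^{-\phi}\|\le2\|A^{-1}\|$. Take $\phi=s\min(|\cdot-y|,|x-y|)$ to bound $(A^{-1})_{xy}$.

It remains to prove (3). Let $\hat f(k)=\sum_xe^{-ik\cdot x}f(x)$. The fibres $A_0(k)=\gamma-\gamma^2G_0(k)$ are non-negative and norm continuous. Outside $[z,E)$ we have $\Phi_0(t)\ge\frac12\min(\gamma,|t-E|)$. Assumption \ref{as:nd} therefore gives $A_0(k)\gtrsim\dist(k,Z)^2$. If $k_*\in Z$ and $\Pi_*$ is the projection onto $\ker A_0(k_*)$, then $A_0(k)+\Pi_*\gtrsim1$ at $k=k_*$, and hence near $k_*$. Consequently, for all small $\theta>0$ and with $C$ independent of $\theta$ and $\ell$,
\[
 \|\hat f(k)\|^2\le C\frac{\ell^2}{\theta^2}\lan\hat f(k),A_0(k)\hat f(k)\ran+C\sum_j\one_{\{|k-k_j|\le\theta/\ell\}}|\lan\zeta_j,\hat f(k)\ran|^2 .
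\]
The scalar function $F_j(x)=\lan\psi_j(x),f(x)\ran$ satisfies $\hat F_j(\xi)=\lan\zeta_j,\hat f(k_j+\xi)\ran$. Let $J$ be the Fourier projection onto $\{|\xi|\le\theta/\ell\}$. Integrating in $k$ and using \eqref{eq:AA0}, we obtain
\begin{equation}\label{eq:samp2}
 \|f\|^2\le C\theta^{-2}\ell^2a(f)+C\sum_j\|JF_j\|^2 .
\end{equation}
Let $\Pi$ be the projection that averages over the cubes of $\cQ_\ell$. The discrete Poincar\'e inequality gives $\|(1-\Pi)JF\|\lesssim\ell\|\nabla JF\|\lesssim\theta\|F\|$. Taking adjoints, $\|JF_j\|\le\|\Pi F_j\|+C\theta\|f\|$. We insert this in \eqref{eq:samp2} and fix $\theta$ small. Since $\|\Pi F_j\|^2=\ell^{-d}\sum_Q|\lan\one_Q\psi_j,f\ran|^2$, this proves \eqref{eq:samp}.
\end{proof}

\section{Wells and the local length scale}\label{se:wells}
Let $K>\max(1,\|A\|)$ and $0<\eps\le1/8$. Until these two parameters are fixed, all constants are independent of them.

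\begin{definition}
A ball $B(y,r)$ with integer $r\ge1$ is a \emph{well} if it supports a unit vector $f$ with $a(f)<Kr^{-2}$. The \emph{local length scale} is
\[
 \rho(x)=\max\{r-\eps|x-y|:\ B(y,r)\text{ is a well}\}.
\]
A well $B(y,r)$ is \emph{maximal} if $\rho(y)=r$.
\end{definition}

Every ball of radius $1$ is a well, and all wells satisfy $r^2<K/\inf\sigma(A)$. So the maximum is attained, $\rho\ge1$, and $\rho$ is bounded and $\eps$-Lipschitz. If $B(y,r)$ attains the maximum at $x$, then $r\le\rho(y)\le\rho(x)+\eps|x-y|=r$. Hence
\begin{equation}\label{eq:maxwell}
 \text{each $x$ has a maximal well $B(y,r)$ with }r\ge\rho(x),\ |x-y|\le r/\eps .
\end{equation}

\begin{theorem}\label{th:hardy}
There are $K$ and $\delta\in(0,\nu/2]$, independent of $\eps$, such that
\begin{equation}\label{eq:hardy}
 \|f/\rho\|^2\le a(f)\quad\text{for all }f\in\cH .
\end{equation}
Moreover, let $\phi$ be real, with $|\phi(x)-\phi(y)|\le\delta/\rho(x)$ for $x\sim y$. Then $A_\phi$ is bounded, and
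\begin{equation}\label{eq:conj}
 \re\lan g,A_\phi g\ran\ge\tfrac12a(g),\qquad |\lan f,A_\phi g\ran|\lesssim a(f)^{1/2}a(g)^{1/2}.
\end{equation}
\end{theorem}

We begin with two elementary bounds. Let $\omega\ge1$ be $1$-Lipschitz. Let $\phi$ take values in a normed space, with $|\phi(x)-\phi(y)|\le t/\omega(x)$ for $x\sim y$. Put $n=|x-y|$. Every point $x'$ of a shortest path from $x$ to $y$ satisfies $\omega(x),\omega(y)\le(1+n)\omega(x')$. Therefore
\begin{equation}\label{eq:slow}
 |\phi(x)-\phi(y)|\le tn,\qquad |\phi(x)-\phi(y)|^2\le\frac{t^2(1+n)^4}{\omega(x)\omega(y)} .
\end{equation}
Also, by locality and Schur's test,
\begin{equation}\label{eq:schur}
 \sum_{x,y}\frac{(1+|x-y|)^4e^{\nu|x-y|/2}}{\omega(x)\omega(y)}\,|\lan f(x),A_{xy}g(y)\ran|\lesssim\|f/\omega\|\,\|g/\omega\| .
\end{equation}
They give the following version of the IMS localization formula.

\begin{lemma}\label{le:ims}
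Let $\eta=(\eta_\alpha)$ be real functions with $\sum_\alpha\eta_\alpha^2=1$ and $\|\eta(x)-\eta(y)\|_{\ell^2}\le t/\omega(x)$ for $x\sim y$. Then
\[
 \sum_\alpha a(\eta_\alpha f)\le a(f)+Ct^2\|f/\omega\|^2 .
\]
\end{lemma}

\begin{proof}
We have $\sum_\alpha\eta_\alpha(x)\eta_\alpha(y)=1-\frac12\|\eta(x)-\eta(y)\|_{\ell^2}^2$. Now apply \eqref{eq:slow} and \eqref{eq:schur}.
\end{proof}

\begin{lemma}\label{le:whitney}
There are points $x_\alpha$ with the following properties, where $\rho_\alpha=\rho(x_\alpha)$. The balls $B(x_\alpha,\rho_\alpha)$ are disjoint and the balls $B(x_\alpha,3\rho_\alpha)$ cover $\Z^d$. The balls $B(x_\alpha,4\rho_\alpha)$ have overlap bounded in terms of $d$, and $\rho_\alpha/2\le\rho\le3\rho_\alpha/2$ on each of them.
\end{lemma}

\begin{proof}
Take a maximal disjoint family among the balls $B(x,\rho(x))$. For each $x$ there is $\alpha$ with $|x-x_\alpha|\le\rho(x)+\rho_\alpha\le2\rho_\alpha+|x-x_\alpha|/8$. This gives the covering. The bounds on $\rho$ follow from $\eps\le1/8$. If $x\in B(x_\alpha,4\rho_\alpha)$, then $\rho_\alpha\ge2\rho(x)/3$ and $B(x_\alpha,\rho_\alpha)\subset B(x,10\rho(x))$. Counting sites bounds the overlap.
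\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hardy}]
Let $\chi_\alpha(x)=(4-|x-x_\alpha|/\rho_\alpha)_+$. By Lemma \ref{le:whitney}, $\|\chi(x)\|_{\ell^2}\ge1$, and $\|\chi(x)-\chi(y)\|_{\ell^2}\lesssim1/\rho(x)$ for $x\sim y$. So Lemma \ref{le:ims} applies to $\eta_\alpha=\chi_\alpha/\|\chi\|_{\ell^2}$, with $\omega=\rho$ and $t\lesssim1$.

The ball $B(x_\alpha,\lfloor4\rho_\alpha\rfloor)$ is not a well, since its radius exceeds $\rho(x_\alpha)$. Hence
\[
 a(\eta_\alpha f)\ge K(4\rho_\alpha)^{-2}\|\eta_\alpha f\|^2\ge\frac K{64}\|\eta_\alpha f/\rho\|^2 .
\]
Summing over $\alpha$ gives $\frac K{64}\|f/\rho\|^2\le a(f)+C\|f/\rho\|^2$. This proves \eqref{eq:hardy} once $K\ge64(C+1)$.

Next put $s=\phi(x)-\phi(y)$. By \eqref{eq:slow}, $|s|\le\nu|x-y|/2$, so $A_\phi$ is bounded. Its real part has blocks $\cosh(s)A_{xy}$, and $|\cosh s-1|\le s^2e^{|s|}$. By \eqref{eq:slow}, \eqref{eq:schur} and \eqref{eq:hardy},
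\[
 |\re\lan g,A_\phi g\ran-a(g)|\lesssim\delta^2a(g).
\]
This gives the first bound in \eqref{eq:conj} for small $\delta$.

For the second bound we use $|e^s-1-\sin s|\le s^2e^{|s|}$. In the same way we find
\[
 \lan f,A_\phi g\ran=\lan f,Ag\ran+\lan f\sin\phi,A(g\cos\phi)\ran-\lan f\cos\phi,A(g\sin\phi)\ran+O\big(a(f)^{1/2}a(g)^{1/2}\big).
\]
Lemma \ref{le:ims} with $\eta=(\cos\phi,\sin\phi)$ and \eqref{eq:hardy} give $a(f\cos\phi)+a(f\sin\phi)\lesssim a(f)$, and likewise for $g$. The Cauchy--Schwarz inequality for the non-negative form $a$ completes the proof.
\end{proof}

From now on $K$ and $\delta$ are fixed, and
\begin{equation}\label{eq:eps}
 \eps=\min\{1/8,\ \delta/(2d+4)\},\qquad r_0=2\sqrt{2C_0K}.
\end{equation}
The next lemma replaces positivity of ground states. It says that no large well is invisible to the Bloch waves.

\begin{lemma}\label{le:see}
Let $B(y,r)$ be a well with $r\ge r_0$, and let $f$ be a unit vector as in its definition. Then $\sum_x\|f(x)\|\gtrsim r^{d/2}$. Moreover, there are an index $j$ and a vector $h$ supported in $B(y,r)$ such that
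\[
 a(h)\lesssim r^{-2},\qquad |\lan h,\psi_j\ran|\gtrsim r^{d/2}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:samp} with $\ell=\lfloor r/\sqrt{2C_0K}\rfloor$. The last term is at most $1/2$, and boundedly many cubes meet the well. So $|\lan\one_Q\psi_j,f\ran|\gtrsim r^{d/2}$ for some $Q\in\cQ_\ell$ and some $j$. This implies the first claim.

For $0<\theta<1$ let $\phi=\frac\pi2(1-\dist(\cdot,Q)/(\theta r))_+$ and $h=f\sin\phi$. The functions $\sin\phi$ and $\one_Q$ differ on at most $C\theta r^d$ sites. Hence $|\lan h-\one_Qf,\psi_j\ran|\lesssim\theta^{1/2}r^{d/2}$, and we fix $\theta$ so small that $|\lan h,\psi_j\ran|\gtrsim r^{d/2}$. Lemma \ref{le:ims} with $\eta=(\cos\phi,\sin\phi)$ and $\omega\equiv r$ gives $a(h)\lesssim r^{-2}$.
\end{proof}

\section{Landscape function without the maximum principle}\label{se:land}
In this section we compare the shifted landscape $U$ of Theorem \ref{th:red} with $\rho^2$.

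\begin{theorem}\label{th:land}
There are $c_1,c_2\in(0,1)$ and $L\ge1$ with the following properties.
\begin{enumerate}
\item If $Q\in\cQ_\ell$ and $U_Q\ge\ell^2$, then $\rho\ge c_1\ell$ on at least $(c_1\ell)^d$ sites of $Q$.
\item If $B(y,r)$ is a maximal well and $1\le\ell\le c_2r$, then $B(y,2Lr)$ contains at least $c(r/\ell)^d$ cubes $Q\in\cQ_\ell$ with $U_Q\ge5\ell^2$.
\end{enumerate}
\end{theorem}

We first prove weighted estimates, from which the theorem follows at the end of the section. Given $y\in\Z^d$, put
\[
 r=\rho(y),\qquad\omega(x)=r+\max(r,\eps|x-y|),\qquad w=(2r/\omega)^{d+2}.
\]
Then $\rho\le\omega$ and $w\le1$ everywhere, while $\omega=2r$ and $w=1$ on $B(y,3r)$. Direct summation gives, for every $L\ge1$,
\begin{equation}\label{eq:wsum}
 \sum_x\omega^2w^2\lesssim r^{d+2},\qquad\sum_{|x-y|>Lr}\omega^2w^2\lesssim L^{-2}r^{d+2}.
\end{equation}

\begin{proposition}\label{pr:weight}
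For every $y\in\Z^d$,
\begin{equation}\label{eq:up}
 \sum_xw^2\omega^{-2}U^2\lesssim r^{d+2}.
\end{equation}
If $B(y,r)$ is a maximal well and $r\ge r_0$, then also
\begin{equation}\label{eq:low}
 \sum_xw^2U\gtrsim r^{d+2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi=\log w$. For $x\sim x'$, the choice \eqref{eq:eps} gives
\[
 |\phi(x)-\phi(x')|\le2(d+2)\eps/\omega(x)\le\delta/\rho(x).
\]
So \eqref{eq:conj} applies. The functions $g_j=wA^{-1}\psi_j$ belong to $\cH$ and solve $A_\phi g_j=w\psi_j$. Using \eqref{eq:hardy} and $\rho\le\omega$, we obtain
\begin{equation}\label{eq:energy}
 \tfrac12a(g_j)\le\re\lan g_j,w\psi_j\ran\le\|g_j/\omega\|\,\|\omega w\|_{\ell^2}\le a(g_j)^{1/2}\|\omega w\|_{\ell^2}.
\end{equation}
Thus $\|g_j/\omega\|^2\le a(g_j)\lesssim r^{d+2}$. Since $w|U|\le\sum_j\|g_j(\cdot)\|$ pointwise, this proves \eqref{eq:up}.

For \eqref{eq:low}, take $h$ and $j$ from Lemma \ref{le:see}. Since $w=1$ on the support of $h$, \eqref{eq:conj} gives
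\[
 r^{d/2}\lesssim|\lan h,w\psi_j\ran|=|\lan h,A_\phi g_j\ran|\lesssim r^{-1}a(g_j)^{1/2}.
\]
Hence $a(g_j)\gtrsim r^{d+2}$ for this $j$. Summing the first inequality of \eqref{eq:energy} over all indices, we get $\sum_xw^2U\ge\frac12\sum_ja(g_j)\gtrsim r^{d+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:land}]
(1) By \eqref{eq:up} and the Cauchy--Schwarz inequality,
\[
 \sum_{B(y,3\rho(y))}|U|\lesssim\rho(y)^{d+2}\quad\text{for every }y .
\]
Let $t=\max_Q\rho$, and suppose first that $t\le\ell$. Consider those balls $B(x_\alpha,3\rho_\alpha)$ of Lemma \ref{le:whitney} which meet $Q$. They have $\rho_\alpha\le2t$, and the disjoint balls $B(x_\alpha,\rho_\alpha)$ lie within distance $8\ell$ of $Q$. Therefore
\[
 \ell^{d+2}\le\sum_Q|U|\lesssim\sum_\alpha\rho_\alpha^{d+2}\lesssim t^2\ell^d .
\]
So in all cases $t\ge2c_1\ell$, for some $c_1\le1/2$. At least $(c_1\ell)^d$ sites of $Q$ lie within distance $c_1\ell$ of a maximum point, and $\rho\ge c_1\ell$ at these sites.

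(2) We take $c_2\le1/r_0$, so that $r\ge r_0$. By \eqref{eq:wsum} and \eqref{eq:up},
\[
 \sum_{|x-y|>Lr}w^2|U|\lesssim L^{-1}r^{d+2}.
\]
Fix $L$ so that this is at most half of the lower bound in \eqref{eq:low}. Let $\mathcal F$ consist of the cubes of $\cQ_\ell$ which meet $B(y,Lr)$, and let $\Omega\subset B(y,2Lr)$ be their union. On $\Omega$ we have $w\gtrsim1$ and $\omega\lesssim r$. Hence
\[
 \sum_\Omega w^2U\gtrsim r^{d+2},\qquad\sum_\Omega U^2\lesssim r^{d+4},\qquad\sum_\Omega|U|\lesssim r^{d+2}.
\]
The oscillation of $w^2$ on a cube is $O(\ell/r)$. If $c_2$ is small, we may therefore replace $w^2$ in the first sum by one of its values on each cube. Since $0<w\le1$, we obtain
\[
 \ell^d\sum_{Q\in\mathcal F}(U_Q)_+\gtrsim r^{d+2},\qquad\ell^d\sum_{Q\in\mathcal F}U_Q^2\lesssim r^{d+4},\qquad\ell^d\,\#\mathcal F\lesssim r^d .
\]
We conclude by the Paley--Zygmund argument. For small $c_3$, the cubes with $U_Q<c_3r^2$ contribute at most half of the first sum. By the Cauchy--Schwarz inequality, the number of the remaining cubes is at least $c(r/\ell)^d$. Finally we decrease $c_2$ so that $5c_2^2\le c_3$.
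\end{proof}

\section{Proof of the main result: Theorem \ref{th:main}}\label{se:main}
We compare both counting functions with the non-increasing function
\[
 \cV(t)=\#\{x\in\Z^d:\rho(x)\ge t\}.
\]
Local bounds are summed with the following form of the Hardy--Littlewood maximal inequality.

\begin{lemma}\label{le:cover}
Let $F:\Z^d\to[0,\infty]$, $X\subset\Z^d$ and $r_*<\infty$. Suppose that for every $x\in X$ there is $r\in[1,r_*]$ with $\sum_{B(x,r)}F\ge r^d$. Then
\begin{equation}\label{eq:cover}
 \#(X\cap B(0,n))\le9^d\sum_{B(0,n+r_*)}F\quad\text{for all }n .
\end{equation}
In particular $\#X\le9^d\sum F$.
\end{lemma}

\begin{proof}
By Vitali's lemma, the balls centred in $X\cap B(0,n)$ contain a disjoint subfamily whose triples cover that set. Moreover $\#B(x,3r)\le(9r)^d$.
\end{proof}

The spectral half of the comparison is proved in Section \ref{se:spec}.

\begin{theorem}\label{th:spec}
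For all integers $\ell\ge r_0$,
\begin{align}
 \Tr\one_{[0,c\ell^{-2}]}(A)&\le C\ell^{-d}\cV(\ell),\label{eq:S1}\\
 \Tr\one_{[0,C\ell^{-2}]}(A)&\ge c\,\ell^{-d}\cV(\ell).\label{eq:S2}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $n(\ell,t)=\#\{Q\in\cQ_\ell:U_Q\ge t\}$. Theorem \ref{th:land}(1) gives
\begin{equation}\label{eq:L1}
 n(\ell,\ell^2)\lesssim\ell^{-d}\cV(c_1\ell).
\end{equation}
Let $Y$ be the union of the cubes counted by $n(\ell,5\ell^2)$. Suppose that $\rho(x)\ge\ell/c_2$, and take a maximal well $B(y,r)$ as in \eqref{eq:maxwell}. By Theorem \ref{th:land}(2), the ball $B(x,(\eps^{-1}+2L)r)$ contains at least $cr^d$ sites of $Y$. Lemma \ref{le:cover} with $F=C\one_Y$ gives
\begin{equation}\label{eq:L2}
 n(\ell,5\ell^2)\gtrsim\ell^{-d}\cV(\ell/c_2).
\end{equation}

Let $\ell=\lfloor\lambda^{-1/2}\rfloor$, so that $\ell^2\le1/\lambda\le4\ell^2$. For small $\lambda$ we have $0\le U-u\le2p/\gamma\le\ell^2$. Hence $n(\ell,5\ell^2)\le N_u(\lambda)\le n(\ell,\ell^2)$. We conclude that, for all small $\lambda$,
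\begin{equation}\label{eq:NuV}
 c\lambda^{d/2}\cV(C\lambda^{-1/2})\le N_u(\lambda)\le C\lambda^{d/2}\cV(c\lambda^{-1/2}).
\end{equation}
Next we use Theorem \ref{th:red}(1), and apply \eqref{eq:S1} and \eqref{eq:S2} with suitable integers comparable to $\lambda^{-1/2}$. For small $\lambda\ge\mu$ this gives
\begin{equation}\label{eq:NV}
 c\lambda^{d/2}\cV(C\lambda^{-1/2})\le N(\lambda)\le C\lambda^{d/2}\cV(c\lambda^{-1/2}).
\end{equation}

We may take the same constants $c<1<C$ in \eqref{eq:NuV} and \eqref{eq:NV}. Put $C_*=(C/c)^2$, so that $CC_*^{-d/2}\le c$. Then
\[
 N_u(\lambda/C_*)\le c\lambda^{d/2}\cV(C\lambda^{-1/2})\le N(\lambda)\le C\lambda^{d/2}\cV(c\lambda^{-1/2})\le N_u(C_*\lambda),
\]
provided $C_*\lambda$ is small. This is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:ids}]
A translation multiplies each $\psi_j$ by a phase, so $u$ is stationary. The function $\rho$ is stationary as well. It is measurable because wells can be detected with a countable dense set of vectors. Since $A\ge\mu/2$, the radii of the wells have a non-random bound.

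For fixed $\ell$, all sets and operators in the proofs of \eqref{eq:S1}--\eqref{eq:L2} are jointly stationary under $\ell\Z^d$. We replace cardinalities by mean densities, and $\Tr$ by the trace per volume
\[
 \mathcal T(T)=\ell^{-d}\,\mathbb E\Tr(\one_QT\one_Q),\qquad Q\in\cQ_\ell .
\]
Only two steps in those proofs are not local. The first is Lemma \ref{le:cover}. Its version for densities follows from \eqref{eq:cover} by taking expectations, dividing by $\#B(0,n)$ and letting $n\to\infty$.

The second is the inequality $\Tr(PTP)\le\Tr T$ in Section \ref{se:spec}, where $T\ge0$ and $P$ is a projection. For a stationary operator $X$ we have
\[
 \sum_{Q'\in\cQ_\ell}\mathbb E\|\one_{Q'}X\one_Q\|_{\rm HS}^2=\sum_{Q'\in\cQ_\ell}\mathbb E\|\one_QX\one_{Q'}\|_{\rm HS}^2 ,
\]
that is, $\mathcal T(X^*X)=\mathcal T(XX^*)$. With $X=T^{1/2}P$ this gives $\mathcal T(PTP)\le\mathcal T(T)$.

Thus \eqref{eq:NuV} and \eqref{eq:NV} hold for $\cN_u$ and $\cN$, with $\mathbb P(\rho(0)\ge t)$ in place of $\cV(t)$. The conclusion follows as before.
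\end{proof}

\section{Spectral Analysis}\label{se:spec}
In this section we prove the two parts of Theorem \ref{th:spec}.

\subsection{Proof of Theorem \ref{th:spec}: upper bound}
As in \cite{Fe,DFM}, we remove finitely many modes from each cube where the effective potential is low. Let $\mathcal B$ consist of the cubes $Q\in\cQ_\ell$ with $\max_Q\rho\ge2\ell$. On these cubes $\rho\ge\ell$, so $\#\mathcal B\le\ell^{-d}\cV(\ell)$. Put
\[
 T=\ell^{-d}\sum_{Q\in\mathcal B}\sum_j|\one_Q\psi_j\ran\lan\one_Q\psi_j|,\qquad\Tr T=p\,\#\mathcal B .
\]
For $Q\notin\mathcal B$ we have
\[
 \ell^{-d}|\lan\one_Q\psi_j,f\ran|^2\le\|\one_Qf\|^2\le4\ell^2\|\one_Qf/\rho\|^2 .
\]
Together with \eqref{eq:samp} and \eqref{eq:hardy}, this gives
\[
 1\le C_0T+C_0(1+4p)\ell^2A .
\]
Let $P=\one_{[0,c\ell^{-2}]}(A)$, where $c=(2C_0(1+4p))^{-1}$. Then $P\le2C_0PTP$, and so $\Tr P\le2C_0\Tr T$. This proves \eqref{eq:S1}.

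\subsection{Proof of Theorem \ref{th:spec}: lower bound}
Let $B(y,r)$ be a well with $r\ge\ell$, and let $f$ be a unit vector as in its definition. We cut $f$ into many states of size $\ell$.

For $q\in\ell\Z^d$, normalize the functions $(2-|x-q|/\ell)_+$ to obtain $\eta_q$ with $\sum_q\eta_q^2=1$. Put $f_q=\eta_qf$. It is supported in $B(q,2\ell)$, and it is non-zero for at most $C(r/\ell)^d$ indices. Lemma \ref{le:ims} with $\omega\equiv\ell$ gives $\sum_qa(f_q)\lesssim\ell^{-2}$.

Call $q$ \emph{good} if $f_q\ne0$ and $a(f_q)\le K'\ell^{-2}\|f_q\|^2$, and let $m$ be the number of good indices. The other indices satisfy $\sum\|f_q\|^2\lesssim1/K'$. By Lemma \ref{le:see} and the Cauchy--Schwarz inequality,
\[
 r^{d/2}\lesssim\sum_q\sum_x\eta_q(x)\|f_q(x)\|\lesssim\ell^{d/2}\sum_q\|f_q\|\lesssim\ell^{d/2}m^{1/2}+r^{d/2}K'^{-1/2}.
\]
We fix $K'$ large and obtain $m\gtrsim(r/\ell)^d$.

Let $P=\one_{[0,2K'\ell^{-2}]}(A)$. For good $q$ we have $\lan f_q,Pf_q\ran\ge\frac12\|f_q\|^2$, and hence $\sum_{x\in B(q,2\ell)}\Tr P_{xx}\ge\frac12$. These balls have bounded overlap and lie in $B(y,5r)$. Therefore
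\[
 \sum_{x\in B(y,5r)}\Tr P_{xx}\gtrsim(r/\ell)^d .
\]
By \eqref{eq:maxwell}, Lemma \ref{le:cover} now applies to $X=\{\rho\ge\ell\}$ and $F(x)=C\ell^d\Tr P_{xx}$. This proves \eqref{eq:S2}.\qed

\section{Effective potential: proof of Theorem \ref{th:W}}\label{se:W}
We first compare $W$ with $\rho^{-2}$.

\begin{lemma}\label{le:W}
Let $\kappa=c_2/(4\eps^{-1}+8L)$. Then $W\lesssim\rho^{-2}$, and $\#\{W\le t^{-2}\}\lesssim\cV(c_1t)$ for all $t>1$.
\end{lemma}

\begin{proof}
Since $W\le1$, it suffices to prove the first bound at points $x$ where $\rho(x)$ is large. Take a maximal well $B(y,r)$ as in \eqref{eq:maxwell}, and let $\ell=\lfloor c_2r\rfloor$. Then $\ell\ge c_2r/2$ and $\ell^2\ge2p/\gamma$. Theorem \ref{th:land}(2) provides $Q\in\cQ_\ell$ with $u_Q\ge\ell^2$ and $\dist(x,Q)\le(\eps^{-1}+2L)r$. Hence $W(x)^{-1/2}\ge c_2r/4\ge c_2\rho(x)/4$.

Now let $W(x)\le t^{-2}<1$. Since $u$ is bounded, the cubes in \eqref{eq:W} have bounded sides and the supremum is attained. So there is $Q\in\cQ_\ell$ with $\ell\ge t$, $U_Q\ge\ell^2$ and $\dist(x,Q)\le\ell/\kappa$. By Theorem \ref{th:land}(1), $Q$ contains at least $(c_1\ell)^d$ sites with $\rho\ge c_1t$. Lemma \ref{le:cover} gives the second bound.
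\end{proof}

\begin{proof}[Proof of Theorem \ref{th:W}]
By Lemma \ref{le:W} and \eqref{eq:hardy}, we have $W\lesssim A$. On $\sigma(H)$ we have $\Phi_\mu(t)\le\gamma\|G\|\,|t-E+\mu|$. This proves (1). Part (2) follows from Lemma \ref{le:W} and \eqref{eq:NV}.

For (3) we use Agmon's method \cite{Ag}. By Lemma \ref{le:W} we can choose $C$ so that $\rho^{-2}\ge8\lambda$ outside $S$. We can also choose $c$ so that \eqref{eq:conj} applies to $\phi=\min(c\,d_W(\cdot,S),n)$ for every $n$.

Let $P=\one_{[E,E+\lambda]}(H)$ and $\beta=\|e^\phi P\|<\infty$. Let $f$ be a unit vector in the range of $P$, and put $g=e^\phi f$. The vector $Af$ lies in the range of $P$ and has norm at most $2\lambda$. Hence
\[
 \|g/\rho\|^2\le a(g)\le2\re\lan g,e^\phi Af\ran\le4\lambda\beta^2 .
\]
Since $\phi=0$ on $S$, it follows that
\[
 \|g\|^2\le1+(8\lambda)^{-1}\|g/\rho\|^2\le1+\beta^2/2 .
\]
Taking the supremum over $f$ gives $\beta^2\le2$. We now let $n\to\infty$.
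\end{proof}

\appendix

\section{Locality and monotonicity of the resolvent}

\begin{proof}[Proof of Proposition \ref{pr:ex}]
In case (1), let $X=\{f\in L^2:Df\in L^2\}$ with the graph norm. The operator $H_t$ is defined by its closed form $h_t$ on $X$, and the form norms are uniformly equivalent to the norm of $X$. By the spectral theorem, $G_t=(H_t-z)^{-1}$ is uniformly bounded from $X^*$ to $X$.

Let $\phi$ be real, bounded and Lipschitz, with $|\nabla\phi|\le\nu\le1$. Then $e^{\pm\phi}$ preserve $X$, and
\[
 De^{\pm\phi}=e^{\pm\phi}\Big(D\pm\sum_jD_j\partial_j\phi\Big).
\]
So $e^\phi H_te^{-\phi}-H_t$ has norm $O(\nu)$ from $X$ to $X^*$. For small $\nu$, a Neumann series bounds $e^\phi G_te^{-\phi}$ uniformly, as in \cite{CT}. Locality follows by taking for $\phi/\nu$ a truncated distance to a period cell. Finally, the resolvent identity gives
\[
 \frac{d}{dt}\lan f,G_tf\ran=-(h_1-h_0)[G_tf]\le0 ,
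\]
so $G_1\le G_0$.

In case (2), the operator $e^\phi H_te^{-\phi}-H_t$ is bounded on $\cH$ with norm $O(\nu)$, and $\frac{d}{dt}G_t=-G_tVG_t\le0$. The same argument applies.
\end{proof}

\section{Necessity of the non-degeneracy condition}
The link between non-degeneracy and the order of the periodic density of states is known for Schr\"odinger operators; see \cite{Kl}. We give a direct argument in our setting.

\begin{proof}[Proof of Theorem \ref{th:conv}]
Let $A_0(k)=\gamma-\gamma^2G_0(k)\ge0$ and $m(k)=\min\sigma(A_0(k))$, so that $Z=\{m=0\}$. For any $u$ we have $\cN_u(C\lambda)=O(\lambda^{d/2})$. For $H=H_0+\lambda/2$ and small $\lambda$, the quantity $\cN(\lambda)$ is at least the normalized measure of $\{m\le\lambda/4\}$. Hence
\[
 |\{m\le t\}|=O(t^{d/2})\quad\text{as }t\to0 .
\]

For a unit vector $\zeta$, the function $q(k)=\lan\zeta,A_0(k)\zeta\ran$ is non-negative, and its Hessian is bounded uniformly in $\zeta$. Glaeser's inequality $|\nabla q|^2\le2\|\nabla^2q\|_\infty\,q$ shows that the functions $\sqrt q$ are uniformly Lipschitz. So $\sqrt m$ is Lipschitz, and the $\sqrt t$-neighbourhood of $\{m\le t\}$ has measure $O(t^{d/2})$. Consequently,
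\begin{equation}\label{eq:balls}
 \{m\le t\}\text{ is covered by a bounded number of balls of radius }\sqrt t .
\end{equation}
In particular, $Z$ is finite.

Let $k_*\in Z$. Then $0$ is an isolated eigenvalue of $A_0(k_*)$ of finite multiplicity. For small $\xi$, restrict $A_0(k_*+\xi)$ to the range of the corresponding Riesz projection, and use a smooth orthonormal basis. This gives a smooth Hermitian matrix $\mathsf M(\xi)\ge0$ with $\mathsf M(0)=0$, whose lowest eigenvalue is $m(k_*+\xi)$. By positivity its first derivatives vanish at $0$. Thus $\mathsf M(\xi)=\mathsf M_2(\xi)+O(|\xi|^3)$, where $\mathsf M_2\ge0$ is homogeneous of degree two.

Suppose that $\mathsf M_2(\xi)$ is singular for some $\xi\ne0$. Then $m(k_*+s\xi)=O(|s|^3)$, so $\{m\le t\}$ contains a segment of length $ct^{1/3}$. This contradicts \eqref{eq:balls}. Hence $m(k)\ge c\dist(k,Z)^2$ near $Z$, and by compactness everywhere. Since $\dist(E,\sigma(H_0(k)))\ge\min(\gamma,m(k))$, Assumption \ref{as:nd} follows.
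\end{proof}

\end{document}
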